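\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fy}{\mathfrak{y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
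\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The hybrid second moment]{A Short Proof of the Hybrid Second Moment Bound for $\mathrm{GL}(2)\times\mathrm{GL}(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liyang Yang's bound for the second moment of twisted central $L$-values over a number field, uniformly in the level, the twist and the archimedean parameters. Two applications of Bessel's inequality and a divisor bound take the place of the regularized relative trace formula, the microlocal test functions and the ramified orbital integrals. The hypothesis of uniform parameter growth is weakened to an upper bound on the parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second moment of $L(1/2,\pi\times\chi)$, with $\pi$ varying and $\chi$ fixed, is a source of strong hybrid subconvex bounds. Over $\mathbb{Q}$ it was studied by Bykovski\u{\i} \cite{Byk96}. For holomorphic forms of fixed weight, with the level $M$ and the conductor $Q$ of $\chi$ distinct primes, Khan \cite{Kha21} bounded it by $(MQ)^{\varepsilon}(M+Q)$, using the Petersson formula, Poisson summation and stationary phase. Yang \cite{Yan23b} then treated all number fields, levels and conductors, with explicit dependence on the archimedean parameters. His proof rests on the regularized relative trace formula of \cite{Yan23a} and on Nelson's test functions \cite{Nel20}. The purpose of this article is to prove Yang's theorem without either tool.

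\subsection{The Hybrid Second Moment}
Fix a number field $F$. Let $\chi$ and $\omega$ be unitary Hecke characters of $F$, and let $Q=C_{\fin}(\chi)$ be the norm of the conductor of $\chi$. Let $\fM$ be an integral ideal, of norm $M$. Let $\Pi_{\infty}=\otimes_{v\mid\infty}\Pi_v$ be a generic irreducible admissible representation of $\mathrm{GL}_2(F_{\infty})$, and write
\[
L(s,\Pi_v)=\Gamma_v(s+\gamma_{1,v})\Gamma_v(s+\gamma_{2,v}).
\]
The family $\mathcal{A}=\mathcal{A}_0(\Pi_{\infty},\fM;\chi_{\infty},\omega)$ consists of the cuspidal representations $\pi$ of $\mathrm{GL}(2)/F$ that have central character $\omega$ and conductor dividing $\fM$, and satisfy $\pi_{\infty}\otimes\chi_{\infty}\simeq\Pi_{\infty}$.

\begin{thmx}\label{A}
Suppose that $T_v\geq1$ and $|\gamma_{1,v}|_v,|\gamma_{2,v}|_v\leq C_vT_v$ for each $v\mid\infty$, and put $T=\prod_{v\mid\infty}T_v$. Then
\begin{equation}\label{main}
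\sum_{\pi\in\mathcal{A}}|L(1/2,\pi\times\chi)|^2\ll(TMQ)^{\varepsilon}\big(TM+T^{\frac12}Q\cdot\mathbf{1}_{M\leq Q}\big),
\end{equation}
with an implied constant depending only on $F$, $\varepsilon$ and the $C_v$.
\end{thmx}

This contains \cite[Theorem A]{Yan23b}, which assumes in addition that the parameters are bounded below by $c_vT_v$. The indicator there is $\mathbf{1}_{M\ll Q^2\gcd(M,Q)}$. Neither indicator affects the strength of the inequality, since $T^{1/2}Q\leq TM$ once $M\geq Q$.

\begin{remark}
Two conventions that are tacit in \cite{Yan23b} have been made explicit. The first is $T_v\geq1$, without which the right side could be arbitrarily small. The second is that parameters at a complex place are measured by the normalized absolute value $|z|_v=z\bar z$. Under uniform parameter growth, $T^2$ is then of the size of the archimedean conductor. This is the meaning of $T$ in Yang's argument: the spectral weight $T^{-1/2}$ of \cite{Yan23b} appears as $C_{\infty}(\pi\otimes\chi)^{-1/4}$ in \cite[\S1.3]{Yan23a}. With the ordinary modulus, \eqref{main} would assert $L(1/2+it,\pi)\ll(1+|t|)^{1/2+\varepsilon}$ over imaginary quadratic fields. That lies well beyond the Weyl exponent $2/3$ of \cite{GLQ26}, and is not claimed.
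\end{remark}

\subsection{Hybrid Subconvex Bounds}
Keeping a single term of \eqref{main} gives the cuspidal case of \cite[Theorem B]{Yan23b}.

\begin{cor}
If $\pi$ is unitary cuspidal and $\pi_{\infty}\otimes\chi_{\infty}$ satisfies the hypothesis of Theorem \ref{A}, then
\[
L(1/2,\pi\times\chi)\ll(TC_{\fin}(\pi)Q)^{\varepsilon}\big(T^{\frac12}C_{\fin}(\pi)^{\frac12}+T^{\frac14}Q^{\frac12}\big).
\]
\end{cor}

Taking $F=\mathbb{Q}$ and $T=k$ in Theorem \ref{A} gives the moment bound for newforms of weight $k$ that Yang applies to simultaneous nonvanishing. His paper also has companion results for Eisenstein series, which we do not treat.

\subsection{Discussion of the Proof}
To each $\pi\in\mathcal{A}$ we attach a cusp form $\phi_{\pi}\in\pi\otimes\chi$ whose archimedean Kirillov function is a dilate of a fixed bump. The object we estimate is the sum of $|\phi_{\pi}|^2$ over $\mathcal{A}$ at one point of the diagonal torus. There is no divergent integral, and hence nothing to regularize.

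\subsubsection{The spectral side}
The values of $\phi_{\pi}$ on the torus are smoothed partial sums of the Dirichlet series of $L(s,\pi\times\chi)$. The approximate functional equation recovers the central value from them.

\subsubsection{The geometric side}
We apply Bessel's inequality to a Poincar\'e series with values in $\Pi_{\infty}$. This bounds the sum of $|\phi_{\pi}|^2$ by $T$ times a finite weighted sum of matrix coefficients of bumps, taken at matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(F)$. The triangular matrices contribute $TM$. Any other matrix is determined by $t=bc$ up to a divisor function, and bounding its matrix coefficient trivially would give $TQ$ in total.

The remaining factor $T^{-1/2}$ is saved on average over $t$. Up to diagonal matrices, changing $t$ amounts to multiplying by an upper unipotent matrix. Unipotent translates of a bump are almost orthogonal, so Bessel's inequality applies a second time. In particular, we never need a nontrivial bound for an individual matrix coefficient outside the Borel subgroup.

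\subsubsection{Relation to earlier work}
At the finite places we use the classical twisting operator, and the resulting kernel is essentially the test function of \cite{Yan23a,Yan23b}. Our three classes of matrices correspond to Yang's small cell, dual and regular orbits; see also \cite{RR05}. Bumps in the Kirillov model are familiar test vectors \cite{MV10,JN19}, and the Lie algebra computation in Lemma \ref{lie} is standard, cf.\ \cite{BH08}. Controlling point values by the trace of an inverse Sobolev operator is an idea of Bernstein and Reznikov \cite{BR02}. Truncated matrix coefficients serve as pre-trace kernels in the sup-norm problem, for instance in \cite{HS19}. What we add is the form of the pre-trace inequality in Theorem \ref{pretrace}, and the observation that the large sieve in $t$ (Lemma \ref{sieve}) supplies the whole archimedean saving.

Besides the basic theory of $\mathrm{GL}(2)$ (Whittaker and Kirillov models, newvectors, the functional equation), we quote only the three standard facts listed in \S\ref{facts}.

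\subsection{Outline of the Paper}
The forms $\phi_{\pi}$ are constructed in \S\ref{sec2}, and the pre-trace inequality is proved in \S\ref{sec3}. Its spectral side is related to central values in \S\ref{sec4}. Its geometric side is estimated in \S\ref{sec5} and \S\ref{sec6}. Theorem \ref{A} is deduced in \S\ref{sec7}.

\subsection{Notation}
\subsubsection{Number Fields and Measures}
We write $\mathcal{O}$, $\A=F_{\infty}\times\A_{\fin}$, $N_F$ and $D_F$ for the integers, the adeles, the ideal norm and the absolute discriminant of $F$. Fractional ideals are identified with their closures in $\A_{\fin}$, and $\Oh$ is the closure of $\mathcal{O}$. The \emph{denominator} of $x\in\A_{\fin}$ is the ideal $\{z\in\Oh:zx\in\Oh\}$. We fix a finite idele $\delta$ generating the different, and put $\psi=\psi_{\mathbb{Q}}\circ\Tr$, where $\psi_{\mathbb{Q}}$ is the standard character of $\mathbb{Q}\backslash\A_{\mathbb{Q}}$.

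The symbol $|\cdot|$ is the ordinary modulus on $\mathbb{R}$ or $\mathbb{C}$. The normalized absolute values on $F_v$, $F_{\infty}$ and $\A^{\times}$ are $|\cdot|_v$, $|\cdot|_{\infty}$ and $|\cdot|_{\A}$. Haar measures are fixed, with $\Oh^{\times}$ and $\mathrm{GL}_2(\Oh)$ of volume $1$.

\subsubsection{Groups}
Put $G=\mathrm{GL}(2)$, $G_{\infty}=G(F_{\infty})$, $[G]=G(F)\backslash G(\A)$, and
\[
\ba(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad
\bn(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad
\bar{\bn}(x)=\begin{pmatrix}1&\\x&1\end{pmatrix}.
\]
The Petersson product of two cusp forms with the same unitary central character is the integral over $[G]_Y=\{g\in[G]:Y/2\leq|\det g|_{\A}\leq2Y\}$. It does not depend on $Y>0$.

\subsubsection{Other Conventions}
Implied constants, and objects called \emph{fixed}, depend at most on $F$, $\varepsilon$ and the $C_v$. The small number $\varepsilon>0$ may change from line to line.

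\section{Choice of the Test Vector}\label{sec2}

\subsection{Intrinsic Data}
We may assume that $\mathcal{A}$ is not empty, so that $\Pi_{\infty}$ is unitary. Put $\tau_v=T_v^{1/[F_v:\mathbb{R}]}$ and $\tau=(\tau_v)\in F_{\infty}^{\times}$. Then $\gamma_{j,v}\ll\tau_v$ and $|\tau|_{\infty}=T$.

Let $\fQ$ be the conductor of $\chi$, and let $q$ be a finite idele generating it. Let $\chi_0$ be the primitive character of $(\Oh/\fQ)^{\times}$ obtained by restricting $\chi$, extended by zero to $\Oh/\fQ$. Finally, put
\[
\fN=\operatorname{lcm}(\fM,\fQ),\qquad N=N_F(\fN).
\]

\subsection{Archimedean Places}
We realize each $\Pi_v$ in its Kirillov model. The Hilbert space is $L^2(F_v^{\times},d^{\times}y)$, every function in $C_c^{\infty}(F_v^{\times})$ is a smooth vector \cite[(3.8)]{JS81}, and
\begin{equation}\label{borel}
(\bn(x)\ba(z)u)(y)=\psi_v(xy)u(yz).
\end{equation}

\begin{defn}
A \emph{bump} is a vector of $\Pi_{\infty}$ of the form $u(y)=\prod_{v\mid\infty}w_v(y_v/\tau_v)$, where each $w_v$ is smooth, is supported in a fixed compact subset of $F_v^{\times}$, and has derivatives of each order $k$ bounded by $O_k(1)$.
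\end{defn}

Bumps have norm $O(1)$. The compact set and the constants will be enlarged a bounded number of times.

\begin{lemma}\label{lie}
Let $u$ be a bump, and let $X$ be a fixed element of the Lie algebra of $G(F_v)$. Then $\tau_v^{-1}Xu$ is a bump. If $X$ is tangent to $\ba(F_v^{\times})$, then $Xu$ is a bump.
\end{lemma}

\begin{proof}
Let $v$ be real, and let $(\mu_1,\mu_2)$ be the infinitesimal character of $\Pi_v$. By \eqref{borel}, the matrix unit $E_{11}$ acts by $\vartheta=y\,\partial/\partial y$, and $E_{12}$ acts by $2\pi iy$. The element $E_{11}+E_{22}$ acts by $\mu_1+\mu_2$. The Casimir element $E_{12}E_{21}+\frac14(E_{11}-E_{22}-1)^2$ acts by $\frac14(\mu_1-\mu_2)^2$, and therefore
\[
E_{21}=-\frac{1}{2\pi iy}\big(\vartheta-\tfrac12-\mu_1\big)\big(\vartheta-\tfrac12-\mu_2\big).
\]
If $v$ is complex, then $\Pi_v$ is induced from two characters $z^{\mu_j}\bar z^{\mu_j'}$. The complexified Lie algebra is a sum of two copies of $\mathfrak{gl}_2$, which act by the same formulas in $(y,\mu_j)$ and in $(\bar y,\mu_j')$ respectively.

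The operator $\vartheta$ and multiplication by $(y/\tau_v)^{\pm1}$ preserve bumps, as do their conjugates. So it remains to see that $\mu_j,\mu_j'\ll\tau_v$. For a real principal series, $\gamma_{j,v}-\mu_j\in\{0,1\}$. For a discrete series of weight $k$, the $\mu_j$ are $it\pm\frac{k-1}{2}$ and the $\gamma_{j,v}$ are $it+\frac{k\pm1}{2}$, with $t$ real. At a complex place, $\gamma_{j,v}$ is one of $\mu_j,\mu_j'$, while $\mu_j-\mu_j'\in\mathbb{Z}$ and, by unitarity, $|\Re(\mu_j+\mu_j')|<1$. The bound follows in each case.
\end{proof}

Fix nonnegative $w_v\in C_c^{\infty}(F_v^{\times})$ with $w_v(y)=w_v(1/y)$ and $\int w_v\,d^{\times}y=1$, and let $u_0$ be the corresponding bump. Then
\begin{equation}\label{mellin}
\int_{F_{\infty}^{\times}}u_0(y)|y|_{\infty}^s\,d^{\times}y=T^sB(s),
\end{equation}
where $B$ is entire, even, real on $\mathbb{R}$ and bounded in vertical strips, and $B(0)=1$.

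\subsection{Finite Places}
Let $K_0\subseteq G(\Oh)$ be the subgroup of matrices with lower left entry in $\fM$. Its index $V$ satisfies $V\ll M^{1+\varepsilon}$. Define a character of $K_0$ by $\nu(k)=\chi(\det k)\prod_{v\mid\fM}\omega_v(k_{22})$. On $G(\A_{\fin})$ put $f_0=V\bar{\nu}\mathbf{1}_{K_0}$ and
\[
h(g)=Q^{-\frac12}\sum_{\alpha\in\Oh/\fQ}\chi_0(\alpha)f_0(\bn(-\alpha/q)g).
\]
The kernel that will appear on the geometric side is
\begin{equation}\label{deff}
f(g):=\int_{G(\A_{\fin})}h(gg')\overline{h(g')}\,dg'
=\frac1Q\sum_{\alpha,\beta\in\Oh/\fQ}\chi_0(\alpha)\overline{\chi_0(\beta)}f_0\big(\bn(-\alpha/q)g\bn(\beta/q)\big).
\end{equation}
Since $\chi_0$ is primitive, there is a constant $\epsilon_0$ of modulus $1$ such that
\begin{equation}\label{gauss}
Q^{-\frac12}\sum_{\alpha\in\Oh/\fQ}\chi_0(\alpha)\psi\Big(\frac{\alpha z}{\delta q}\Big)=\epsilon_0\overline{\chi_0(z)},\qquad z\in\Oh.
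\end{equation}
The next lemma is all that we need to know about $f$.

\begin{lemma}\label{finite}
\textup{(i)} Suppose that $f(g)\neq0$, where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Let $\fd$ be the denominator of $c/q$. Then $\det g\in\Oh^{\times}$, the ideal $\fd$ divides $\fN\fM^{-1}$, and
\[
a,d\in\fd^{-1},\qquad b\in\fQ^{-1}\fd^{-1},\qquad c\in\fN\fd^{-1},\qquad|f(g)|\leq V/N_F(\fd).
\]

\textup{(ii)} If $b\in\fQ^{-1}$ has denominator $\fe$, then $|f(\bn(b))|\leq V/N_F(\fe)$.
\end{lemma}

\begin{proof}
(i) If $(\alpha,\beta)$ contributes to \eqref{deff}, then for some $\left(\begin{smallmatrix}a'&b'\\c&d'\end{smallmatrix}\right)\in K_0$ of determinant $\det g$ we have
\[
a=a'+c\alpha/q,\qquad d=d'-c\beta/q,\qquad b=b'+d'\alpha/q-a\beta/q.
\]
This gives the assertions on $\det g$, $a$, $d$ and $b$. As $c\in\fM$, the ideal $\fd$ divides $\fQ/\gcd(\fM,\fQ)=\fN\fM^{-1}$, and $c\in\fM\cap\fQ\fd^{-1}\subseteq\fN\fd^{-1}$. The condition $d+c\beta/q\in\Oh$ determines $\beta$ modulo $\fd$. Moreover $\beta$ determines $\alpha$, because $\bn(x)\in K_0$ only for $x\in\Oh$. Hence \eqref{deff} has at most $Q/N_F(\fd)$ nonzero terms.

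(ii) By \eqref{deff}, Parseval's identity on $\Oh/\fQ$ and \eqref{gauss},
\[
f(\bn(b))=\frac VQ\sum_{\beta}\chi_0(\beta+qb)\overline{\chi_0(\beta)}=\frac VQ\sum_{z\in(\Oh/\fQ)^{\times}}\psi(zb/\delta).
\]
The last sum is a Ramanujan sum, of modulus at most $Q/N_F(\fe)$.
\end{proof}

\subsection{Construction of the Cusp Forms}
Let $\pi\in\mathcal{A}$, with $L(s,\pi)=\sum_{\fn}\lambda_{\pi}(\fn)N_F(\fn)^{-s}$. Take the forms in $\pi$ that are new at every finite place, and multiply them by $\chi\circ\det$. The resulting space is a copy of $\Pi_{\infty}$, so we obtain a $G_{\infty}$-equivariant isometry
\[
\Pi_{\infty}\longrightarrow\pi\otimes\chi,\qquad u\longmapsto\varphi_{\pi,u}.
\]
The forms $\varphi_{\pi,u}$ have central character $\omega\chi^2$, transform under $K_0$ by $\nu$, and are orthogonal for distinct $\pi$. By newvector theory there is a constant $\rho_{\pi}\neq0$ such that, for smooth $u$, $y\in\A^{\times}$ and $x\in\A_{\fin}$,
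\begin{equation}\label{fourier}
\varphi_{\pi,u}(\ba(y)\bn(x))=\rho_{\pi}\sum_{\xi\in F^{\times}}\psi(\xi yx)\,u(\xi y_{\infty})\,\chi((\xi y)_{\fin})\frac{\lambda_{\pi}(\fn)}{N_F(\fn)^{1/2}}.
\end{equation}
Here $\fn$ is the ideal generated by $\delta(\xi y)_{\fin}$, and $\lambda_{\pi}(\fn)=0$ unless $\fn$ is integral. We define
\begin{equation}\label{defphi}
\phi_{\pi}(g)=\int_{G(\A_{\fin})}h(g')\varphi_{\pi,u_0}(gg')\,dg'
=Q^{-\frac12}\sum_{\alpha\in\Oh/\fQ}\chi_0(\alpha)\varphi_{\pi,u_0}(g\bn(\alpha/q)).
\end{equation}
By \eqref{gauss} and \eqref{fourier}, there is a constant $\epsilon_1$ of modulus $1$ such that
\begin{equation}\label{twisted}
\phi_{\pi}(\ba(y))=\epsilon_1\rho_{\pi}\sum_{\xi\in F^{\times}}u_0(\xi y_{\infty})\frac{\lambda_{\pi}(\fn)\chi(\fn)}{N_F(\fn)^{1/2}},
\end{equation}
where $\chi(\fn)=0$ unless $\fn$ is prime to $\fQ$. In a nonzero term we have $|y|_{\A}=|\xi y_{\infty}|_{\infty}D_F/N_F(\fn)\ll T$. Thus $\phi_{\pi}(\ba(y))=0$ unless $|y|_{\A}\ll T$.

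\section{The Pre-trace Inequality}\label{sec3}

Let $U\subset G_{\infty}$ be the set of $g$ such that, for every $v\mid\infty$, all entries of $g_v-I_2$ have modulus at most $1/4$. Let $y\in\A^{\times}$ and $Y=|y|_{\A}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G(F)$ put
\[
\gamma^y=\ba(y)^{-1}\gamma\,\ba(y)=\begin{pmatrix}a&b/y\\cy&d\end{pmatrix}.
\]
For bumps $u$ and $u'$, the geometric side is the finite sum
\begin{equation}\label{defJ}
J(y;u,u')=T\sum_{\substack{\gamma\in G(F)\\ \gamma^y_{\infty}\in U}}|f(\gamma^y_{\fin})|\,|\langle\gamma^y_{\infty}u,u'\rangle|.
\end{equation}

\begin{thm}\label{pretrace}
There are bumps $u_1,\dots,u_m$, with $m\ll1$, such that for all $y\in\A^{\times}$,
\[
\sum_{\pi\in\mathcal{A}}|\phi_{\pi}(\ba(y))|^2\ll\sum_{1\leq i,k\leq m}J(y;u_k,u_i).
\]
\end{thm}

\subsection{A Sobolev Operator}
Let $K_v$ be $\mathrm{SO}(2)$ for real $v$ and $\mathrm{SU}(2)$ for complex $v$. Put
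\[
\Delta=\prod_{v\mid\infty}\Big(1-\tau_v^{-2}\sum_XX^2\Big),
\]
where $X$ runs over an orthonormal basis of the Lie algebra of $K_v$ for a fixed invariant inner product. Let $(e_j)$ be an orthonormal basis of $\Pi_{\infty}$ adapted to its decomposition under $\prod_vK_v$, so that $\Delta e_j=\Delta_je_j$ with $\Delta_j\geq1$. Each $K_v$-type occurs in $\Pi_v$ at most once. Hence
\begin{equation}\label{trace}
\sum_j\Delta_j^{-2}\ll\prod_{v\mid\infty}\sum_{l\geq0}\frac{(1+l)^{[F_v:\mathbb{R}]-1}}{(1+l^2/\tau_v^2)^2}\ll T.
\end{equation}

For $g\in G_{\infty}$, the operator $g\Delta g^{-1}$ is obtained by replacing each $X$ with $\Ad(g_v)X$. Expand $\Ad(g_v)X$ in a fixed basis and apply Lemma \ref{lie}. This gives bumps $u_1,\dots,u_m$ and fixed continuous functions $p_1,\dots,p_m$ on $G_{\infty}$ such that
\begin{equation}\label{conj}
\Delta g^{-1}u_0=\sum_{i=1}^mp_i(g)\,g^{-1}u_i.
\end{equation}

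\subsection{Proof of Theorem \ref{pretrace}}
Fix a nonnegative $\eta\in C_c^{\infty}(G_{\infty})$ of integral $1$. We take its support $U_0$ so small that $U_0U_0^{-1}\subseteq U$ and $1/2\leq|\det g|_{\infty}\leq2$ on $U_0$. Define functions with values in $\Pi_{\infty}$ by
\[
H(g)=\eta(g_{\infty})h(g_{\fin})\,\Delta g_{\infty}^{-1}u_0,\qquad
P(g)=\sum_{\gamma\in G(F)}H(\ba(y)^{-1}\gamma g).
\]
The Poincar\'e series $P$ is continuous, with compact support contained in $[G]_Y$.

For $x\in G(\A)$ and $g\in G_{\infty}$, equivariance gives
\[
\varphi_{\pi,u_0}(x)=\varphi_{\pi,g^{-1}u_0}(xg)=\sum_j\Delta_j^{-1}\langle\Delta g^{-1}u_0,e_j\rangle\,\varphi_{\pi,e_j}(xg).
\]
The series converges locally uniformly, since the expansion of a smooth vector into $\prod_vK_v$-types converges in the smooth topology. Insert it in the integral \eqref{defphi}, average against $\eta(g)$, and fold the integral over $G(\A)$ onto $[G]$. We get
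\[
\phi_{\pi}(\ba(y))=\sum_j\Delta_j^{-1}\int_{[G]_Y}\langle P(g),e_j\rangle\,\varphi_{\pi,e_j}(g)\,dg.
\]
Apply Cauchy--Schwarz in $j$, using \eqref{trace}. For each $j$ the forms $\varphi_{\pi,e_j}$, $\pi\in\mathcal{A}$, are orthonormal on $[G]_Y$, and $P$ does not depend on $\pi$. So Bessel's inequality gives
\[
\sum_{\pi\in\mathcal{A}}|\phi_{\pi}(\ba(y))|^2\ll T\sum_j\int_{[G]}|\langle P(g),e_j\rangle|^2\,dg=T\int_{[G]}\|P(g)\|^2\,dg.
\]
The last integral unfolds to $\sum_{\gamma}\int_{G(\A)}\langle H(\gamma^yg),H(g)\rangle\,dg$. By \eqref{deff}, \eqref{conj} and unitarity, this equals
\[
\sum_{i,k}\sum_{\gamma\in G(F)}f(\gamma^y_{\fin})\,\langle u_i,\gamma^y_{\infty}u_k\rangle\int_{G_{\infty}}(\eta p_i)(\gamma^y_{\infty}g)\overline{(\eta p_k)(g)}\,dg.
\]
The integral over $G_{\infty}$ is $O(1)$, and it vanishes unless $\gamma^y_{\infty}\in U$. \qed

\section{The Spectral Side: From Point Values to Central Values}\label{sec4}

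The result of this section is a form of the approximate functional equation.

\begin{prop}\label{spec}
For each $\pi\in\mathcal{A}$,
\[
L(1/2,\pi\times\chi)\ll(TMQ)^{\varepsilon}\int_{F^{\times}\backslash\A^{\times}}|\phi_{\pi}(\ba(y))|\min\{1,N|y|_{\A}\}\,d^{\times}y.
\]
\end{prop}

\subsection{Standard Facts}\label{facts}
Put $\sigma=\pi\otimes\chi$. We use the following.
\begin{enumerate}
\item If $\pi_v$ and $\chi_v$ have conductor exponents $m_v$ and $n_v$, then that of $\sigma_v$ is at most $\max\{m_v,n_v\}+n_v$ \cite{BH97}. Hence $C_{\fin}(\sigma)\leq N^2$, and the analytic conductor satisfies $C(\sigma)\ll T^2N^2$.
\item The Rankin--Selberg formula for the Petersson norm \cite[Lemma 2.2.3]{MV10} reads, in the notation of \eqref{fourier},
\[
|\rho_{\pi}|^{-2}=c_F\Res_{s=1}\sum_{\fn}|\lambda_{\pi}(\fn)|^2N_F(\fn)^{-s},
\]
where $c_F>0$ depends only on $F$.
\item One has $L(1,\sigma,\Ad)\ll C(\sigma)^{\varepsilon}$ \cite{Li10}.
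\end{enumerate}
The series in (2) has the same Euler factors as $\zeta_F(s)L(s,\sigma,\Ad)/\zeta_F(2s)$ wherever $\pi$ is unramified. At each remaining prime $\mathfrak{p}$ we have $|\lambda_{\pi}(\mathfrak{p}^k)|\leq1$, so the quotient of the two factors is $O(1)$ at $s=1$. Therefore
\begin{equation}\label{rho}
|\rho_{\pi}|^{-1}\ll(TMQ)^{\varepsilon}.
\end{equation}

\subsection{Proof of Proposition \ref{spec}}
The completed $L$-function
\[
\Lambda(s)=\big(D_F^2C_{\fin}(\sigma)\big)^{s/2}\,\frac{L(\frac12+s,\Pi_{\infty})}{L(\frac12,\Pi_{\infty})}\,L(\tfrac12+s,\sigma)
\]
is entire and bounded in vertical strips, and $\Lambda(-s)=\epsilon_2\overline{\Lambda(\bar s)}$ with $|\epsilon_2|=1$ \cite{JL70}. Put
\[
I=\frac{1}{2\pi i}\int_{(2)}\Lambda(s)B(s)e^{s^2}\frac{ds}{s}.
\]
Moving the contour to $\Re s=-2$ gives $L(1/2,\sigma)=I+\epsilon_2\bar I$, so it suffices to bound $I$.

Let $L_{\fQ}(s,\sigma)$ be the product of the Euler factors at the primes dividing $\fQ$. For $\Re s=2$, equations \eqref{mellin} and \eqref{twisted} give, with absolute convergence,
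\[
\int_{F^{\times}\backslash\A^{\times}}\phi_{\pi}(\ba(y))|y|_{\A}^s\,d^{\times}y=\epsilon_1\rho_{\pi}(TD_F)^sB(s)\frac{L(\frac12+s,\sigma)}{L_{\fQ}(\frac12+s,\sigma)}.
\]
Hence $\epsilon_1\rho_{\pi}I=\int_{F^{\times}\backslash\A^{\times}}\phi_{\pi}(\ba(y))W(|y|_{\A})\,d^{\times}y$, where
\[
W(Y)=\frac{1}{2\pi i}\int_{(2)}L_{\fQ}(\tfrac12+s,\sigma)\,\frac{L(\frac12+s,\Pi_{\infty})}{T^sL(\frac12,\Pi_{\infty})}\,\big(C_{\fin}(\sigma)^{\frac12}Y\big)^se^{s^2}\frac{ds}{s}.
\]
The local components of $\sigma$ are unitary and generic, so their $L$-factors have no poles of real part $\geq1/2$. We may thus move the contour to any fixed line $\Re s=\kappa>0$. On this line each Euler factor has modulus at most $(1-2^{-\kappa})^{-2}$, so $L_{\fQ}(\frac12+s,\sigma)\ll Q^{\varepsilon}$. The middle quotient is $\ll e^{O(|s|)}$, by Stirling's formula in the form
\[
\Gamma(z+s)/\Gamma(z)\ll_{\kappa}(1+|z|)^{\kappa}e^{O(|s|)},\qquad\Re z>0,\quad\Re s=\kappa.
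\]
Together with fact (1), this gives $W(Y)\ll_{\kappa}Q^{\varepsilon}(NY)^{\kappa}$. Take $\kappa=1$ when $NY\leq1$, and $\kappa=\varepsilon$ otherwise. Since only $Y\ll T$ contributes, the proposition follows from \eqref{rho}. \qed

\section{The Geometric Side: Triangular Matrices}\label{sec5}

In this section and the next, $u$ and $u'$ are bumps, $y\in\A^{\times}$ and $Y=|y|_{\A}$. Split \eqref{defJ} as
\[
J(y;u,u')=J_{\mathrm{up}}+J_{\mathrm{low}}+J_{\mathrm{reg}},
\]
according as $c=0$, or $b=0\neq c$, or $bc\neq0$.

\begin{prop}\label{triangular}
We have $J_{\mathrm{up}}\ll Q^{\varepsilon}V(T+Y)$ and $J_{\mathrm{low}}\ll Q^{\varepsilon}VT/(NY)$.
\end{prop}

\subsection{Ideal Lattices}
An \emph{ideal lattice} is a set $\mathcal{L}=z\mathfrak{a}\subset F_{\infty}$, where $z\in F_{\infty}^{\times}$ and $\mathfrak{a}\subset F$ is a fractional ideal. Its norm is $N_F(\mathcal{L})=|z|_{\infty}N_F(\mathfrak{a})$. Let $\mathcal{B}$ be the box of $x\in F_{\infty}$ with $|x_v|\leq1$ for all $v$.

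\begin{lemma}\label{lattice}
Let $\mathcal{L}$ be an ideal lattice.
\begin{enumerate}
\item[(i)] The box $\mathcal{B}$ contains $O(1/N_F(\mathcal{L}))$ nonzero points of $\mathcal{L}$.
\item[(ii)] We have $\sum_{x\in\mathcal{L}}|\langle\bn(x)u,u'\rangle|\ll1+1/(TN_F(\mathcal{L}))$.
\item[(iii)] Given $r_v>0$, a fractional ideal has $O(1)$ generators $\xi\in F^{\times}$ with $r_v/2\leq|\xi_v|\leq r_v$ for all $v\mid\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $x\in\mathcal{L}$ has $|x|_{\infty}\geq N_F(\mathcal{L})$, and hence $\max_v|x_v|\geq N_F(\mathcal{L})^{1/[F:\mathbb{Q}]}$. By packing, every translate of $\mathcal{B}$ contains $O(1+1/N_F(\mathcal{L}))$ points of $\mathcal{L}$. If $N_F(\mathcal{L})>1$, then $\mathcal{B}$ contains no nonzero point. This proves (i).

By \eqref{borel} and integration by parts, $\langle\bn(x)u,u'\rangle\ll\prod_v(1+|\tau_vx_v|)^{-3}$. Now (ii) follows on covering $F_{\infty}$ by translates of $\mathcal{B}$ and applying the packing bound to $\tau\mathcal{L}$.

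In (iii), the quotient of two such generators is an algebraic integer whose conjugates all have modulus at most $2$.
\end{proof}

\subsection{The Contributing Matrices}\label{support}
Let $\fy$ be the ideal generated by $y_{\fin}$, so that $Y=|y_{\infty}|_{\infty}/N_F(\fy)$. Suppose that $\gamma$ contributes to \eqref{defJ}. By Lemma \ref{finite}(i), $\det\gamma-1$ is an algebraic integer. Its conjugates have modulus less than $1$, because $\gamma^y_{\infty}\in U$. Hence $\det\gamma=1$. The same lemma attaches to $\gamma$ an ideal $\fd\mid\fN\fM^{-1}$, of norm $D\leq N/M\leq Q$, such that
\begin{equation}\label{entries}
a,d\in\fd^{-1},\qquad b\in\fy\fQ^{-1}\fd^{-1},\qquad c\in\fy^{-1}\fN\fd^{-1},\qquad|f(\gamma^y_{\fin})|\leq V/D.
\end{equation}
As $\fd\mid\fQ$, there are $O(Q^{\varepsilon})$ possibilities for $\fd$.

\subsection{Proof of Proposition \ref{triangular}}
If $c=0$, then $\fd=\mathcal{O}$. So $a-1$ and $d-1$ are algebraic integers with conjugates of modulus less than $1$, and $\gamma=\bn(b)$. Sort these matrices by the denominator $\fe\mid\fQ$ of $b/y_{\fin}$. For a given $\fe$, the point $b/y_{\infty}$ lies in the ideal lattice $y_{\infty}^{-1}\fy\fe^{-1}$, of norm $1/(YN_F(\fe))$. Lemmas \ref{finite}(ii) and \ref{lattice}(ii) give
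\[
J_{\mathrm{up}}\ll T\sum_{\fe\mid\fQ}\frac{V}{N_F(\fe)}\Big(1+\frac{YN_F(\fe)}{T}\Big)\ll Q^{\varepsilon}V(T+Y).
\]

Now let $b=0\neq c$, and fix $\fd$. Since $ad=1$, the integral ideal $a\fd$ divides $\fd^2$. By Lemma \ref{lattice}(iii) there are $O(Q^{\varepsilon})$ choices for $(a,d)$. The point $cy_{\infty}\in\mathcal{B}$ is a nonzero element of an ideal lattice of norm $YN/D$, so there are $O(D/(NY))$ choices for $c$. Each matrix contributes $O(TV/D)$, and the bound for $J_{\mathrm{low}}$ follows. \qed

\section{The Geometric Side: Regular Matrices}\label{sec6}

It remains to treat the matrices with $bc\neq0$.

\begin{prop}\label{regular}
We have $J_{\mathrm{reg}}\ll Q^{\varepsilon}V\big(T+T^{\frac12}Q/M\big)$.
\end{prop}

\subsection{A Large Sieve for Matrix Coefficients}
Let $\Omega$ be the set of $z\in F_{\infty}^{\times}$ with $1/3\leq|z_v|\leq3$ for all $v$.

\begin{lemma}\label{sieve}
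For every ideal lattice $\mathcal{L}$, and uniformly in $g\in G_{\infty}$,
\[
\sum_{x\in\mathcal{L}}\ \sup_{z,z'\in\Omega}\big|\langle\bn(x)g\,\ba(z)u,\ \ba(z')u'\rangle\big|^2\ll1+\frac{1}{TN_F(\mathcal{L})}.
\]
\end{lemma}

\begin{proof}
Bombieri's form of Bessel's inequality \cite{Bom71} states that, for any vectors $w$ and $(w_x)$ in a Hilbert space,
\[
\sum_x|\langle w,w_x\rangle|^2\leq\|w\|^2\sup_x\sum_{x'}|\langle w_x,w_{x'}\rangle|.
\]
Take $w=gu$ and $w_x=\bn(-x)u'$. By Lemma \ref{lattice}(ii), any two bumps satisfy
\begin{equation}\label{nosup}
\sum_{x\in\mathcal{L}}|\langle\bn(x)gu,u'\rangle|^2\ll1+\frac{1}{TN_F(\mathcal{L})}.
\end{equation}
Let $\Omega'$ be a fixed compact neighborhood of $\Omega$ in $F_{\infty}^{\times}$. By Sobolev's inequality in $(z,z')$, the supremum in the lemma is
\[
\ll\sum_{\mathcal{D},\mathcal{D}'}\int_{\Omega'}\int_{\Omega'}\big|\langle\bn(x)g\,\ba(z)\mathcal{D}u,\ \ba(z')\mathcal{D}'u'\rangle\big|^2\,d^{\times}z\,d^{\times}z',
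\]
where $\mathcal{D}$ and $\mathcal{D}'$ run over a fixed finite set of monomials in the Lie algebra of $\ba(F_{\infty}^{\times})$. By \eqref{borel} and Lemma \ref{lie}, the vectors $\ba(z)\mathcal{D}u$ and $\ba(z')\mathcal{D}'u'$ are bumps. Sum over $x$ and apply \eqref{nosup} under the integral.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}
Fix $\fd$ as in \S\ref{support}, and put $t=bc$, so that $ad=1+t$. By \eqref{entries}, $t$ is a nonzero element of
\[
\mathfrak{t}=\fN\fQ^{-1}\fd^{-2},\qquad\text{where}\quad R:=N_F(\mathfrak{t})^{-1}=QD^2/N\leq Q^2.
\]
Also $t\in\mathcal{B}$, so $t$ takes $O(R)$ values by Lemma \ref{lattice}(i).

Write $c'=cy_{\infty}$. For each $v\mid\infty$ we have $Q^{-2}\leq|t|_{\infty}\leq|t_v|\leq|c'_v|\leq1$. We may therefore split the sum into $O(Q^{\varepsilon})$ parts, in each of which
\[
r_v/2<|c'_v|\leq r_v\qquad(v\mid\infty)
\]
for some $r=(r_v)$ with $0<r_v\leq1$. Fix such an $r$.

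Each value of $t$ now arises from $O(Q^{\varepsilon})$ matrices. Indeed, by \eqref{entries} the integral ideals $a\fd$ and $c\fy\fd\fN^{-1}$ divide $(1+t)\fd^2$ and $t\mathfrak{t}^{-1}$ respectively. These last two ideals are nonzero and have norm $O(Q^2)$. The divisor bound and Lemma \ref{lattice}(iii) leave $O(Q^{\varepsilon})$ choices for $(a,c)$, and then $b=t/c$ and $d=(1+t)/a$.

Multiplying out the matrices shows that
\[
\gamma^y_{\infty}=d\cdot\ba(z')^{-1}\,\bn(t/r)\,\bar{\bn}(r)\,\ba(z),\qquad z=\frac{c'}{dr},\quad z'=\frac{c'd}{r}.
\]
Here $z,z'\in\Omega$, since $3/4\leq|d_v|\leq5/4$. The central element $d$ acts by a scalar of modulus $1$. Apply Cauchy--Schwarz in $t$, followed by Lemma \ref{sieve} with $g=\bar{\bn}(r)$ and $\mathcal{L}=r^{-1}\mathfrak{t}$, whose norm is at least $1/R$. The contribution of $(\fd,r)$ to $J_{\mathrm{reg}}$ is thus
\[
\ll Q^{\varepsilon}\,\frac{TV}{D}\,R^{\frac12}\Big(1+\frac RT\Big)^{\frac12}
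\leq Q^{\varepsilon}V\Big(T\Big(\frac QN\Big)^{\frac12}+T^{\frac12}\,\frac{QD}{N}\Big).
\]
Since $Q\leq N$ and $D\leq N/M$, the proposition follows. \qed

\section{Proof of the Main Result}\label{sec7}

Combine Theorem \ref{pretrace} with Propositions \ref{triangular} and \ref{regular}, and recall that $V\ll M^{1+\varepsilon}$. The outcome is the following pointwise bound.

\begin{thmx}\label{B}
For $y\in\A^{\times}$ and $Y=|y|_{\A}$,
\[
\sum_{\pi\in\mathcal{A}}|\phi_{\pi}(\ba(y))|^2\ll(MQ)^{\varepsilon}\Big(TM+T^{\frac12}Q+MY+\frac{TM}{NY}\Big).
\]
\end{thmx}

\begin{proof}[Proof of Theorem \ref{A}]
Put $S=TM+T^{1/2}Q$. The sum in Theorem \ref{B} vanishes unless $Y\ll T$, and in that range it is $\ll(MQ)^{\varepsilon}S\,(1+(NY)^{-1})$. The group of idele classes of norm one has finite volume. Hence Proposition \ref{spec} and Minkowski's inequality give
\[
\Big(\sum_{\pi\in\mathcal{A}}|L(1/2,\pi\times\chi)|^2\Big)^{\frac12}
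\ll(TMQ)^{\varepsilon}S^{\frac12}\int_0^{O(T)}\Big(1+\frac{1}{NY}\Big)^{\frac12}\min\{1,NY\}\,\frac{dY}{Y}.
\]
The integral is $O(\log(2TN))$, and $N\leq MQ$. Finally, $S\leq2TM$ when $M>Q$. This proves \eqref{main}.
\end{proof}

\end{document}
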